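# A real theta angle enhances the holographic Schwinger effect in the confining D0-D4 background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the holographic Schwinger effect depends on the instanton density in the confining D(-1)-D3 and D0-D4 backgrounds. Earlier numerical work found a suppression and attributed it to the theta angle. Using a minimum principle for the worldsheet instanton, we prove that suppression, with explicit bounds, under the conditions in which it was observed. However, the D0-D4 backgrounds used there have an imaginary theta angle, and for a real angle the conclusion is reversed. At fixed Kaluza-Klein scale, coupling and quark rest mass, the potential barrier and the tunneling exponent decrease strictly with the magnitude of the angle, for every mass and throughout the tunneling regime. The exponent is bounded above and below by its values at zero angle and shifted fields. At fixed probe position the same monotonicity holds exactly up to $\Theta^2=1/3$, where $\Theta$ is the rescaled angle. For the decay rate of a flavor brane, we show that the effect of the angle changes sign at a unique field when $\Theta^2<1$.

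## 1 Introduction

A strong electric field makes the vacuum unstable against pair creation [1]. Such fields arise in heavy-ion collisions, where regions with a nonzero theta angle may also form. It is therefore natural to ask whether the term $\frac{\theta}{8\pi^2}\mathrm{Tr}\int F\wedge F$ makes pair creation easier or harder in a confining theory.

Gauge-gravity duality offers three ways to study this question: the worldsheet instanton [2], the total potential of the pair [3], and the imaginary part of the flavor brane action [4]. In a confining background, tunneling takes place between the string tension $\sigma$ and a critical field $E_c$, and the instanton has been computed numerically [5]. Backgrounds with D-instantons were considered in [6, 7, 8, 9]. The work closest to ours is that of Li [8], who applied all three methods numerically to the confining D(-1)-D3 and D0-D4 solutions. Like [7], it concluded that the instantons suppress pair creation, and it explained this by an effective mass generated by the theta term. On the other hand, Bigazzi, Cotrone and Sisca [10] found that $\theta$ lowers the string tension of the same D0-D4 model. This fixes the lower threshold but does not determine the rate above it.

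In this work we settle the sign of the effect. Write the rate as $e^{-S}$, and define an effective mass by $S=\pi\mathcal M^2/E$. Let $\Theta$ be the rescaled real angle and $\sigma_\Theta=\sigma_0(1+\Theta^2)^{-2}$ the string tension. Our main result is that, at fixed Kaluza-Klein scale, coupling and quark rest mass,

$$
\mathcal M_0\big((1+\Theta^2)^2E\big)\le \mathcal M_\Theta(E)\le \mathcal M_0\Big(\sqrt{E^2+\sigma_0^2-\sigma_\Theta^2}\Big)<\mathcal M_0(E). \tag{1.1}
$$

This holds for every $\Theta\neq0$, every quark mass, and every field between $\sigma_\Theta$ and the critical field at $\Theta=0$. The proof combines an exact identity for the theta dependence of the geometry with a minimum principle for $S$. The latter adapts to the string the idea of Espinosa's tunneling potential for scalar bounces [11]. As in [5, 8], we work with probe branes and classical circular worldsheets, so our tunneling results concern the exponent and not the prefactor.

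Section 2 describes the backgrounds and identifies the real-angle branch. Section 3 contains the potential analysis and the identity. Section 4 treats the production rate and proves (1.1). Section 5 deals with a single flavor brane, and Section 6 is a summary.

## 2 The confining backgrounds

In both backgrounds the Euclidean metric along the field theory and radial directions can be written as

$$
T_f\,ds^2=h(z)\,\big(dx^\mu dx^\mu+dz^2\big),\qquad T_f=\frac1{2\pi\alpha'} . \tag{2.1}
$$

Here $h$ is the local string tension. We put $z=0$ at its minimum and let $z$ increase towards the probe brane at $z_0$, or $r=r_0$. On $[0,z_0]$ the function $h$ is smooth, and

$$
h(0)=\sigma>0,\qquad h'(0)=0,\qquad h'>0\ \ (z>0),\qquad h(z_0)=E_c . \tag{2.2}
$$

The DBI Lagrangian of the probe is proportional to $\sqrt{1-E^2/E_c^2}$.

### 2.1 The D(-1)-D3 solution

For the doubly Wick rotated solution [12, 8], set $y=r^4/r_{KK}^4$ and $q=Q/r_{KK}^4\ge0$. Then

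$$
h^2=\frac{T_f^2r_{KK}^4}{R^4}\,y\,e^{\phi},\qquad e^\phi=1+q\,\ell(y),\qquad \ell=\log\frac y{y-1},\qquad dz=\frac{R^2dr}{\sqrt{r^4-r_{KK}^4}} . \tag{2.3}
$$

The function $y\ell$ decreases from $\infty$ to $1$, and $(y\ell)''=1/[y(y-1)^2]>0$. For $q>0$, therefore, $h$ diverges at the tip. It has a single minimum at the point $y_w>1$ given by

$$
q\Big[\frac1{y_w-1}-\ell(y_w)\Big]=1 .
$$

This wall moves outward as $q$ grows, and we take the probe to lie above it.

The Einstein-frame metric does not depend on $Q$. This requires $(\partial\phi)^2+e^{2\phi}(\partial C_0)^2=0$, so the axion profile is imaginary. Negative $Q$ is excluded because $e^\phi$ would change sign. This family therefore has no branch with a real axion profile.

### 2.2 The D0-D4 solution

With $H=1+Q/r^3$ and $f=1-r_{KK}^3/r^3$, the solution is [13, 14, 10]

$$
ds^2=\Big(\frac rR\Big)^{3/2}\big[H^{1/2}dx^\mu dx^\mu+H^{-1/2}f\,dx_4^2\big]+H^{1/2}\Big(\frac Rr\Big)^{3/2}\Big[\frac{dr^2}f+r^2d\Omega_4^2\Big],
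$$

$$
e^\phi=g_s\Big(\frac rR\Big)^{3/4}H^{3/4},\qquad C_1=\frac{\Theta}{g_s}\frac fH\,dx_4,\qquad s\equiv H(r_{KK})=\frac1{1+\Theta^2}. \tag{2.4}
$$

The dictionary of [10] reads $\lambda=2\pi g_sN_cl_sM_{KK}$ and $\Theta=\lambda(\theta+2\pi n)/(4\pi^2N_c)$, where the integer $n$ labels the vacuum branch.

The relation between $Q$ and $\Theta$ is essential below, so we check it. In the eleven-dimensional uplift, $H$ appears only in the metric of the two circles. Since $H=s(1+\Theta^2f)$, that metric is $r/R$ times

$$
\frac fH\,dx_4^2+H\Big(dx_{11}-\frac{\Theta f}{H}dx_4\Big)^2=s\,dx_{11}^2+\frac fs\,\big(dx_4-s\Theta\,dx_{11}\big)^2 .
$$

This is the undeformed solution in new linear coordinates. The identity is algebraic, so it also holds for imaginary $\Theta$. From (2.4) we obtain

$$
\Theta^2=-\frac{Q}{Q+r_{KK}^3},\qquad dC_1=\frac{\mathcal Q_0}{r^4H^2}\,dr\wedge dx_4,\qquad g_s^2\mathcal Q_0^2=-9Q\,(Q+r_{KK}^3). \tag{2.5}
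$$

No other flux is possible, because the dilaton equation fixes $\mathcal Q_0^2$ once the metric, the dilaton and $N_c$ are given.

A real angle thus means $-r_{KK}^3<Q\le0$, or $0<s\le1$. This is the range used in [10]. The range $Q>0$ used in [7, 8] has an imaginary angle: the real electric flux of the black brane acquires a factor $i$ in the double Wick rotation.

Regularity at the tip gives $r_{KK}=s\bar r$, with $\bar r=\frac49R^3M_{KK}^2$. Hence

$$
h^2=\frac{T_f^2(r^3+Q)}{R^3},\qquad dz=\frac{R^{3/2}dr}{\sqrt{r^3-r_{KK}^3}},\qquad \sigma=s^2\sigma_0,\qquad \sigma_0=\frac{2\lambda M_{KK}^2}{27\pi}. \tag{2.6}
$$

The rest mass $m$ of a quark is the energy of a straight string from the probe to the tip [15]:

$$
\mu(z)=\int_0^zh\,dz',\qquad m=\mu(z_0). \tag{2.7}
$$

A comparison of two backgrounds must specify what is held fixed. We consider three choices.

- **(I)** Fixed $R$, $r_{KK}$ and $r_0$. This is the choice of [8]. In the D0-D4 case $M_{KK}$ then varies with $Q$.
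- **(II)** Fixed $N_c$, $\lambda$, $M_{KK}$ and probe position $r_0$.
- **(III)** Fixed $N_c$, $\lambda$, $M_{KK}$ and rest mass $m$.

## 3 Potential analysis

A static string has energy $V=\int h\sqrt{dx^2+dz^2}$. If $\psi$ is its angle with the $x$ direction, the horizontal force $h\cos\psi$ is constant along it. For $\sigma<E<E_c$ there is exactly one static string whose ends are in equilibrium with the field, namely the one with $h\cos\psi=E$. Its total energy $V-Ex$ is the height of the barrier. Writing $(u)_+=\max(u,0)$, this height is

$$
U(E)=2\int_0^{z_0}(h^2-E^2)_+^{1/2}\,dz=2\int_0^m\Big(1-\frac{E^2}{h^2}\Big)_+^{1/2}d\mu . \tag{3.1}
$$

### 3.1 The D(-1)-D3 background

Take $Q_2>Q_1$ in comparison (I). The function $dz/dr$ does not depend on $Q$, and $y\ell>1$. At equal $r$ we therefore have

$$
h_2^2\ge h_1^2+\delta,\qquad \delta=T_f^2(Q_2-Q_1)/R^4 . \tag{3.2}
$$

By (3.1), $U_2(\sqrt{E^2+\delta})\ge U_1(E)$ whenever $\sqrt{E^2+\delta}>\sigma_2$. So $\sigma$, $E_c$ and the barrier all increase with $Q$.

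### 3.2 The D0-D4 background

In comparison (I), relation (3.2) holds as an equality with $\delta=T_f^2(Q_2-Q_1)/R^3$. The barrier then depends on $E$ and $Q$ only through $E^2-T_f^2Q/R^3$. Positive $Q$ raises it, and a real angle lowers it.

Comparison (III) is less direct, since the tip and the probe both move with $s$. We need $h$ as a function of $\mu$. Put $r^3=r_{KK}^3(1+sX)$. Then (2.6) and (2.7) give

$$
h^2=\sigma^2(1+X),\qquad \mu=\frac{T_f\bar r}{3}\,s^2\int_0^Xa(\xi)\,d\xi,\qquad a(\xi)=\sqrt{\frac{1+\xi}{\xi}}\,(1+s\xi)^{-2/3}. \tag{3.3}
$$

The logarithmic derivatives of $a$ are

$$
\frac{s\,\partial_sa}{a}=-\frac{2s\xi}{3(1+s\xi)},\qquad \frac{\xi\,\partial_\xi a}{a}=-\frac1{2(1+\xi)}-\frac{2s\xi}{3(1+s\xi)} .
$$

They combine into the identity

$$
2a+s\,\partial_sa=\partial_\xi(4\xi a)-2(1-s)\frac{\xi a}{(1+\xi)(1+s\xi)} . \tag{3.4}
$$

We differentiate (3.3) at fixed $\mu$ and use (3.4), which gives

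$$
s\,\partial_sX\big|_\mu=-4X+2(1-s)W,\qquad W=\frac1{a(X)}\int_0^X\sqrt{\frac\xi{1+\xi}}\,\frac{d\xi}{(1+s\xi)^{5/3}} . \tag{3.5}
$$

Bounding both square roots by one, we find

$$
0\le W\le\frac3{2s}\big[(1+sX)^{2/3}-1\big]\le X .
$$

Since $h^2-\sigma^2=\sigma_0^2s^4X$, it follows that

$$
s\,\partial_s\big(h^2-\sigma^2\big)\big|_\mu=2(1-s)\,\sigma^2W,\qquad s\,\partial_s\Big(\frac{h^2}{\sigma^2}\Big)\Big|_\mu\le-2X . \tag{3.6}
$$

The first expression is nonnegative exactly when the angle is real. Take $0\le\Theta_1<\Theta_2$ and integrate (3.6) from $s_2$ to $s_1$. At every $\mu$ we obtain

$$
\frac{\sigma_2}{\sigma_1}\,h_1\le h_2\le\sqrt{h_1^2-\Delta},\qquad \Delta=\sigma_1^2-\sigma_2^2>0 . \tag{3.7}
$$

By (3.1), the barrier decreases strictly with $|\Theta|$ at fixed $m$. More generally, the metric (2.1) is $h\,dx^2+d\mu^2/h$, so the area element of any worldsheet in these directions is nondecreasing in $h$. The static potential at every separation, and the classical action of every Wilson loop on the probe, are therefore nonincreasing in $|\Theta|$.

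The first expression in (3.6) vanishes identically at $s=1$. Hence, for every quark mass,

$$
E_c(\Theta)^2=E_c(0)^2-4\Theta^2\sigma_0^2+O(\Theta^4). \tag{3.8}
$$

## 4 Pair production rate

A circular worldsheet $z(\rho)$ that ends on the probe at radius $x$ has action

$$
S=2\pi\int_0^x\rho\,h\sqrt{1+z'^2}\,d\rho-\pi Ex^2 .
$$

In terms of arc length $l$ in the $(\rho,z)$ plane and slope angle $\psi$, the equations of motion are

$$
\frac{d}{dl}(\rho h\cos\psi)=h,\qquad \frac d{dl}(\rho h\sin\psi)=\rho\,h' . \tag{4.1}
$$

An instanton is a solution with $\psi=0$ on the axis and $h\cos\psi=E$ on the probe. This is the boundary value problem solved numerically in [5, 8]. We do not assume that its solution is unique. The rate is governed by the solution of least action.

### A minimum principle

We use the horizontal force $F=h\cos\psi$ as the independent variable and denote $d/dF$ by a dot. Call an absolutely continuous path $z:[F_0,E]\to[0,z_0]$ *admissible* if $h(z(F_0))\le F_0$ and $z(E)=z_0$. Define

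$$
S(E)=\inf J,\qquad J=\pi\int_{F_0}^E(h^2-F^2)_+\,\dot z^2\,dF=\pi\int_{F_0}^E\Big(1-\frac{F^2}{h^2}\Big)_+\dot\mu^2\,dF , \tag{4.2}
$$

where the infimum is over admissible paths. For $E\le\sigma$ there are none, and $S=\infty$. For $E\ge E_c$ a one-point path gives $S=0$.

*For any $h$ obeying (2.2) and $\sigma<E<E_c$, the infimum is positive and attained, and it equals the least instanton action.* We prove this in four steps.

**(a) Every instanton gives an admissible path.** By the second equation of (4.1), a solution that starts at or below the minimum of $h$ never rises. A solution that starts above it has $\psi>0$ for $\rho>0$. For such a solution, (4.1) is equivalent to

$$
\frac{dF}{dz}=\frac{\sqrt P}{\rho},\qquad \frac{d\rho}{dz}=\frac F{\sqrt P},\qquad P=h^2-F^2 . \tag{4.3}
$$

Thus $F$ increases from its value $h$ on the axis to $E$. We have $h\,dl=F\,d\rho+\sqrt P\,dz$ and $\sqrt P\,dz=\rho\,dF$. An integration by parts then shows that the action is $\pi\int\rho^2dF=J$.

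**(b) A minimizing path exists.** The infimum is finite, as a linear path from $(F,z)=(\sigma,0)$ shows. Let $z_*(F)$ be the inverse function of $h$. In any admissible path, replace the part before its last contact with $z_*$ by $z_*$ itself, which costs nothing. Then replace $z(F)$ by $\min_{F'\ge F}z(F')$. Neither step increases $J$. So there is a minimizing sequence of nondecreasing paths $z_n\ge z_*$ on $[\sigma,E]$, with $z_n(\sigma)=0$.

For $F_a<F_b$, the Cauchy-Schwarz inequality gives

$$
\int_{z_n(F_a)}^{z_n(F_b)}(h^2-F_b^2)_+^{1/2}\,dz\le\sqrt{J[z_n]\,(F_b-F_a)/\pi}\,.
$$

Suppose $z_*(F_b)-z_*(F_a)<\epsilon$ and $z_n(F_b)-z_n(F_a)>3\epsilon$. Then the top part of the integration range, of length $\epsilon$, lies at least $\epsilon$ above $z_*(F_b)$. The left side is therefore at least a positive constant depending only on $\epsilon$, which is impossible for small $F_b-F_a$. Hence the sequence is equicontinuous, and a subsequence converges uniformly to a nondecreasing path $z$.

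Let $F_0<E$ be the last point where $z=z_*$. On compact subsets of $(F_0,E]$ the weights converge uniformly to a positive limit, so weak lower semicontinuity in $H^1$ applies. The restriction of $z$ to $[F_0,E]$ is thus a minimizer. It is not constant, so $S(E)>0$.

**(c) The minimizer solves the equations of motion.** The constraint $z\le z_0$ plays no role, because truncating a path at $z_0$ does not increase $J$. On $(F_0,E]$ the minimizer is therefore a smooth solution of

$$
\frac{d}{dF}(P\dot z)=hh'\dot z^2 .
$$

Constants solve this equation, so uniqueness for the initial value problem gives $\dot z>0$. Define $\rho=\sqrt P\,\dot z$. The equation implies

$$
\frac{d\rho^2}{dF}=2F\dot z^2 , \tag{4.4}
$$

and (4.3) follows. As $F\to F_0$, the radius decreases to a limit $\rho_0\ge0$ and $\psi\to0$. By (4.4), $\dot z^2$ is integrable.

**(d) The worldsheet closes on the axis.** First we show that $F_0>\sigma$. Otherwise $z=\psi=0$ at $\rho_0$. Since $h'\le Cz$, the second equation of (4.1) would give $dz/d\rho\le C'z$ near $\rho_0$. Gronwall's inequality would then force $z\equiv0$ there, contrary to $\dot z>0$.

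Now deform the path by $F\to F-\epsilon(E-F)$, with $\epsilon>0$ small. Its initial point can be rejoined to $z_*$ by a segment of bounded slope, with length and weight $O(\epsilon)$. This costs $O(\epsilon^2)$. By (4.4), the change of $J$ to first order is

$$
\pi\epsilon\int_{F_0}^E\big[2F(E-F)\dot z^2-\rho^2\big]dF=-\pi\epsilon\,(E-F_0)\,\rho_0^2 .
$$

Minimality forces $\rho_0=0$. The minimizer is thus an instanton, and together with (a) this proves the claim.

We will use one immediate consequence. Rescale $F\to F/\kappa$ in a minimizer, with $\kappa<1$. The weight in (4.2) strictly decreases, so $S(E/\kappa)<\kappa S(E)$. Hence

$$
\mathcal M^2(E)=E\,S(E)/\pi\quad\text{is strictly decreasing on }(\sigma,E_c). \tag{4.5}
$$

### The D(-1)-D3 case

Take $Q_2>Q_1$ in comparison (I), and put $E_2=\sqrt{E_1^2+\delta}$. Given a path admissible for $(Q_2,E_2)$, keep its values of $r$ and replace $F$ by $\tilde F=\sqrt{F^2-\delta}$.

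By (3.2), $h_1^2-\tilde F^2\le h_2^2-F^2$. Also, the wall for $Q_1$ lies below that for $Q_2$. The new path is therefore admissible for $(Q_1,E_1)$. Since $dF/d\tilde F=\tilde F/F\le E_1/E_2$, we obtain

$$
S_2(E_2)\ge\frac{E_2}{E_1}\,S_1(E_1). \tag{4.6}
$$

With (4.5), this shows that $S$ increases strictly with $Q$ throughout the tunneling regime. It proves, with an explicit bound, the suppression seen numerically in [8].

### The D0-D4 case

**Fixed $r_{KK}$.** The same argument applies. Now (3.2) is an equality, so the map can also be inverted, with $F/\tilde F\le\sigma_2/\sigma_1$. For all $Q_2>Q_1>-r_{KK}^3$ this gives

$$
\frac{E_2}{E_1}\,S_1(E_1)\le S_2(E_2)\le\frac{\sigma_2}{\sigma_1}\,S_1(E_1). \tag{4.7}
$$

The exponent increases with $Q$, as found in [8]. By (2.5), this means that it decreases with a real angle.

**Fixed rest mass.** Let $0\le\Theta_1<\Theta_2$. In both backgrounds the paths take values $\mu\in[0,m]$, so we use the second form of (4.2).

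For a lower bound, put $\kappa=\sigma_2/\sigma_1$. Take a path admissible in background 2 and replace $F$ by $\tilde F=F/\kappa$. By (3.7), $\tilde F/h_1\ge F/h_2$. The new path is admissible in background 1, and its value of $J$ is at most $\kappa$ times the old one. Thus

$$
S_1(E/\kappa)\le\kappa\,S_2(E).
$$

For an upper bound, put $E'=\sqrt{E^2+\Delta}$ and $c=E'/E$, so that $c^2-1=\Delta/E^2$. Take a path admissible in background 1 at field $E'$, and replace $F$ by

$$
\tilde F=cF-\Delta/E .
$$

This sends $E'$ to $E$. It is positive because $E'F\ge\sigma_1^2>\Delta$. The Cauchy-Schwarz inequality gives

$$
c^2F^2=\Big(\tilde F+\frac\Delta E\Big)^2\le\Big(\frac{\tilde F^2}{h_1^2-\Delta}+\frac\Delta{E^2}\Big)\,h_1^2 .
$$

Combining this with $h_2^2\le h_1^2-\Delta$ from (3.7), we find

$$
1-\frac{\tilde F^2}{h_2^2}\le c^2\Big(1-\frac{F^2}{h_1^2}\Big).
$$

At the initial point the right side is not positive, so the new path is admissible in background 2. The weight grows by at most a factor $c^2$, and the change of variable supplies a factor $1/c$. Hence $S_2(E)\le c\,S_1(E')$.

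Together with (4.5), the two bounds give our main result. *For all $0\le\Theta_1<\Theta_2$, all $m>0$ and $\sigma_2<E<E_c(\Theta_1)$,*

$$
\boxed{\ \mathcal M_1\Big(\frac{\sigma_1}{\sigma_2}E\Big)\le\mathcal M_2(E)\le\mathcal M_1\Big(\sqrt{E^2+\sigma_1^2-\sigma_2^2}\Big)<\mathcal M_1(E).\ } \tag{4.8}
$$

Setting $\Theta_1=0$ gives (1.1). The result is sharp in the following respects.

- Both bounds diverge exactly at the true threshold $E=\sigma_2$. By (3.8), the upper bound in (1.1) also vanishes at the true critical field up to $O(\Theta^4)$.

- The lower bound is saturated by heavy quarks. For any $\mu_1<m$ with $h(\mu_1)>E$, the Cauchy-Schwarz inequality and a linear trial path give
$$
\Big(1-\frac{E^2}{h(\mu_1)^2}\Big)\frac{\pi(m-\mu_1)^2}{E-\sigma}\le S\le\frac{\pi m^2}{E-\sigma}.
$$
Taking $m\to\infty$ and then $\mu_1\to\infty$ gives $\mathcal M^2/m^2\to E/(E-\sigma)$, which depends only on $E/\sigma$.

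- Monotonicity in $s$ does not extend to imaginary angles. By (3.6), $s\,\partial_sE_c^2=2\sigma^2[2+(1-s)W]$, and $W\to\infty$ as $m\to\infty$. For $s>1$ and heavy enough quarks, increasing $s$ therefore raises $\sigma$ but lowers $E_c$. It suppresses the rate near one end of the window and enhances it near the other.

**Fixed probe position.** In comparison (II), use $v=r/\bar r$ as the path variable. By (2.6),

$$
h^2=\sigma_0^2\,(v^3-s^3+s^4),\qquad \frac{dz}{dv}=\frac{3}{2M_{KK}\sqrt{v^3-s^3}},\qquad v\ge s . \tag{4.9}
$$

At fixed $v$, the function $dz/dv$ increases strictly with $s$. The function $h$ increases with $s$ exactly when $s\ge3/4$. So for $3/4\le s'<s$, the minimizer for $s$ is admissible for $s'$ and has a strictly smaller value of $J$ there. The same comparison applies to (3.1).

For $s<3/4$, lowering $s$ lowers $\sigma$ but raises $E_c$, so the effect has opposite signs at the two ends of the window. *At fixed $r_0$, increasing a real angle enhances tunneling at all fields precisely in the range $\Theta^2\le1/3$.*

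## 5 Electric instability of a single flavor brane

When a field is switched on suddenly, the decay rate $\Gamma$ is proportional to the imaginary part of the flavor brane Lagrangian at zero charge and current [4]. We use the embeddings of [7, 8].

### The D(-1)-D3 case

With $\hat E=ER^2/(T_fr_{KK}^2)$, the D7-brane gives

$$
\Gamma\propto I_7(q)=\int_1^\infty\frac{dy}{\sqrt y}\,e^{\phi/2}\big(\hat E^2-y\,e^\phi\big)_+^{1/2}. \tag{5.1}
$$

Since $q>0$ raises the threshold, it suppresses the rate in weak fields. For strong fields, write

$$
\frac{I_7(q)-I_7(0)}{\hat E}=\int_1^\infty\frac{dy}{\sqrt y}\,(e^{\phi/2}-1)\Big(1-\frac{ye^\phi}{\hat E^2}\Big)_+^{1/2}-\int_1^{\hat E^2}\frac{dy}{\sqrt y}\Big[\Big(1-\frac y{\hat E^2}\Big)^{1/2}-\Big(1-\frac{ye^\phi}{\hat E^2}\Big)_+^{1/2}\Big].
$$

The square bracket lies between $0$ and $q\,y\ell\,\hat E^{-2}(1-y/\hat E^2)^{-1/2}$, so the second integral is $O(1/\hat E)$. By dominated convergence in the first,

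$$
\lim_{\hat E\to\infty}\frac{I_7(q)-I_7(0)}{\hat E}=\int_1^\infty\frac{e^{\phi/2}-1}{\sqrt y}\,dy>0 . \tag{5.2}
$$

The D-instantons therefore increase this rate in sufficiently strong fields.

### The D0-D4 case

For antipodal D8-branes,

$$
\Gamma\propto\int dr\,r^{5/2}H^{3/2}f^{-1/2}\,\big(E^2/h^2-1\big)_+^{1/2}.
$$

Fix $N_c$, $\lambda$ and $M_{KK}$, and put $w=h^2/\sigma_0^2$ and $\hat E=E/\sigma_0$. Up to a positive constant independent of $s$ and $E$, the rate is

$$
I_8=\int_{s^4}^{\hat E^2}\frac{w\sqrt{\hat E^2-w}\;dw}{(w-s^4)^{1/2}(w+s^3-s^4)^{5/6}}=\frac12\int_{s^4}^{\hat E^2}\frac{G(w,s)\,dw}{\sqrt{\hat E^2-w}} . \tag{5.3}
$$

The second form follows by an integration by parts. With $w=s^3(t+s)$, we have

$$
G=s^2\int_0^t(\xi+s)\,k(\xi)\,d\xi,\qquad k(\xi)=\xi^{-1/2}(1+\xi)^{-5/6}.
$$

Let $K(t)=\int_0^tk\,d\xi$. We use $s\,\partial_st|_w=-(3t+4s)$ and $[\xi(1+\xi)k]'=(\frac12+\frac23\xi)k$. These give $\partial_sG|_w=s\,b(t)$, where

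$$
b(t)=\big(3s-\tfrac32\big)K(t)+\big[(3-7s)t-4s^2\big]k(t). \tag{5.4}
$$

The function $G$ vanishes at the lower endpoint and $b$ is integrable there. Setting $D=\hat E^2/s^3-s$, we obtain

$$
\partial_sI_8=\frac{s^{5/2}\sqrt D}{2}\int_0^1\frac{b(Du)}{\sqrt{1-u}}\,du . \tag{5.5}
$$

For $s\le1/2$, the inequality $K\ge2tk$ gives $b\le-s(t+4s)k<0$.

For $s>1/2$, differentiating (5.4) gives

$$
b'(t)=\frac{(t+s)\,k(t)}{t(1+t)}\Big[\Big(\frac{16s}3-\frac52\Big)t+2s\Big]>0 .
$$

So $b$ increases strictly from $-\infty$ to $(3s-\frac32)B(\frac12,\frac13)>0$. The integral in (5.5) then increases strictly with $D$ and has exactly one zero.

*For $\Theta^2\ge1$, the rate increases with $\Theta^2$ at every field above threshold. For $\Theta^2<1$ there is a unique field $E_\times$ such that the rate increases with $\Theta^2$ for $\sigma<E<E_\times$ and decreases for $E>E_\times$.*

At $\Theta=0$ we have $E_\times=\sigma_0\sqrt{1+D}$, where $D$ is the positive root of

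$$
3D\;{}_2F_1\big(\tfrac56,\tfrac12;2;-D\big)=8\;{}_2F_1\big(-\tfrac16,\tfrac12;1;-D\big). \tag{5.6}
$$

By Euler's integral, the two hypergeometric functions are averages over $u\in[0,1]$. The first averages the convex function $(1+Du)^{-5/6}$, with mean value $\frac14$ of $u$. The second averages the concave function $(1+Du)^{1/6}$, with mean value $\frac12$ of $u$.

At $D=3$, the chord bound makes the left side at most $9(\frac34+\frac14\,4^{-5/6})<8$, while the right side exceeds $8$. At $D=15$, Jensen's inequality makes the left side at least $45(19/4)^{-5/6}>12$ and the right side at most $8(17/2)^{1/6}<12$. Hence

$$
2\sigma_0<E_\times<4\sigma_0 . \tag{5.7}
$$

In particular, at $E=10\sigma_0$ a small positive $Q$ increases the rate. The opposite trend was reported in [7] from an expansion of the integrand in $Q$, but that expansion is not integrable at the tip.

The crossover also occurs in comparison (I). There $G$ has no prefactor $s^2$ and $t=h^2R^3/(T_f^2r_{KK}^3)-s$. The function $b$ is replaced by $K-(t+s)k$, whose derivative is $-(t+s)k'>0$. It again rises from $-\infty$ to a positive limit, so the argument applies for every $s$.

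## 6 Summary and discussion

We have replaced the numerical study of the Schwinger effect in the confining D(-1)-D3 and D0-D4 backgrounds by exact inequalities. At fixed $r_{KK}$ and $r_0$, a positive instanton density suppresses tunneling, as quantified by (4.6) and (4.7). In both backgrounds, however, a positive density requires an imaginary Ramond-Ramond field.

For a real theta angle the D0-D4 model behaves in the opposite way. By (4.8), the effective mass in the tunneling exponent decreases with $|\Theta|$ even when the rest mass is held fixed. The reason is (3.7): the angle lowers the local string tension along the entire string, and not only at the tip. The flavor brane rate is also enhanced near threshold. For $\Theta^2<1$ this trend reverses at a unique field, which at small angle lies between two and four times the string tension.

In the ground state, $|\Theta|=\lambda\min_n|\theta+2\pi n|/(4\pi^2N_c)$. This is small in the 't Hooft limit, so all three comparisons give the same sign. The tunneling exponent is largest at $\theta=0$ and smallest at $\theta=\pi$. Finite values of $\Theta$ describe metastable branches, for which supergravity requires $|\Theta|\ll\lambda^{1/4}$ [14, 10].

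Our analysis does not include noncircular instantons or the one-loop prefactor. Section 5 is also a quenched calculation. Once the backreaction of massless flavors is included, $\theta$ can be removed by a chiral rotation [16], and extending the flavor result to that setting would require a quark mass term.
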